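\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\val}{val}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frgl}{\mathfrak{gl}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\Ug}{\mathrm{U}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfU}{\mathsf{U}}
\newcommand{\OI}{\mathbf{O}}
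\newcommand{\one}{\mathbf{1}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\Mloc}{\calM^{\mathrm{loc}}}
\newcommand{\Nloc}{\calN^{\mathrm{loc}}}
\newcommand{\Mh}{\calM^{\mathrm{int}}}
\newcommand{\Nh}{\calN^{\mathrm{int}}}
\newcommand{\Ah}{\calA^{\mathrm{int}}}
\newcommand{\Bh}{\calB^{\times}}
\newcommand{\fh}{f^{\mathrm{int}}}
\newcommand{\gh}{g^{\mathrm{int}}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem*{mthloc}{Main Theorem (Local Part)}
\newtheorem*{mthglob}{Main Theorem (Global Part)}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\numberwithin{equation}{subsection}

\title[The Jacquet--Rallis lemma via Hilbert schemes]{The fundamental lemma of Jacquet--Rallis via Hilbert schemes of points}
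\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yun's cohomological form of the Jacquet--Rallis Fundamental Lemma over function fields, and remove the assumption that the characteristic exceeds the rank. The local and the global part of his theorem are both pull-backs of one isomorphism on the Hilbert scheme of points of a surface.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The identity of Jacquet--Rallis and its variants}\label{ss:FL}

The relative trace formula of Jacquet and Rallis \cite{JR} compares periods on unitary groups with periods on general linear groups. At the unramified places the comparison rests on an identity of orbital integrals, which we now recall for a local function field.

Let $k$ be a finite field and $F=k((\varpi))$. Let $k'$ be the quadratic extension of $k$ or $k\times k$, and put $E=F\otimes_kk'$. We write $\sigma$ for the involution of $E/F$, $\eta$ for the associated character of $F^\times$, and $A^{\#}$ for the conjugate transpose of a matrix $A$. The identity has four versions. In the two \emph{Lie algebra cases} we work inside $\frgl_n(E)$ and take $\theta(t)=-t$ or $\theta(t)=t$. In the two \emph{group cases} we work inside $\GL_n(E)$ and take $\theta(t)=t^{-1}$ or $\theta(t)=t$. Put
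\[
\sfS(F)=\{A\mid\sigma(A)=\theta(A)\},\qquad\sfU(F)=\{A'\mid A'^{\#}=\theta(A')\},
\]
and let $\sfS(\calO_F)$, $\sfU(\calO_F)$ be the intersections with $\frgl_n(\calO_E)$, or with $\GL_n(\calO_E)$ in the group cases. In the notation of \cite{Y}, the four pairs are $(\mathfrak{s}_n,\mathfrak{u}_n)$, $(\frgl_n,\mathfrak{h}_n)$, $(\mathrm{S}_n,\Ug_n)$ and $(\GL_n,\mathrm{H}_n)$.

Let $e_0$ be the last standard basis vector and $e_0^*$ the last coordinate. The \emph{invariants} of a matrix $A$ are its characteristic polynomial and the scalars $b_i=e_0^*A^ie_0$ for $0\leq i<n$. Two matrices \emph{match} if their invariants agree. We call $A$ \emph{regular} if $(e_0^*A^{i+j}e_0)_{0\leq i,j<n}$ is invertible; the strongly regular semisimple elements of \cite{Y} are regular. If $E$ is a field, let $v(A)$ be the valuation of the determinant with rows $e_0^*,e_0^*A,\dots,e_0^*A^{n-1}$, and put $\epsilon(A)=(-1)^{v(A)}$. Otherwise put $\epsilon(A)=1$. The orbital integrals are
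\begin{align*}
\OI_A&=\int_{\GL_{n-1}(F)}\one_{\sfS(\calO_F)}(g^{-1}Ag)\,\eta(\det g)\,dg,\\
\OI'_{A'}&=\int_{\Ug_{n-1}(F)}\one_{\sfU(\calO_F)}(g^{-1}A'g)\,dg.
\end{align*}
Both groups are embedded as the stabilizers of $(e_0,e_0^*)$, and their $\calO_F$-points have volume one.

\begin{theorem}[Fundamental Lemma]\label{th:FL}
Let $A\in\sfS(F)$ be regular. If $A$ matches $A'\in\sfU(F)$, then $\OI_A=\epsilon(A)\OI'_{A'}$. If $A$ matches no element of $\sfU(F)$, then $\OI_A=0$.
\end{theorem}

Yun \cite{Y} proved this for strongly regular semisimple $A$ and $\mathrm{char}(k)>\max\{n,2\}$, adapting the method of Ng\^o \cite{NFL}; see also the exposition \cite{NPC}. Gordon's appendix to \cite{Y} carries the result to $p$-adic fields with $p$ large, and Wang and Z.~Zhang \cite{WZ} extended Yun's method to spherical Hecke algebras. In characteristic zero, Beuzart-Plessis \cite{BP} gave a short deduction from W.~Zhang's theorem that transfer commutes with a partial Fourier transform \cite{Z1}, and W.~Zhang \cite{Z2} gave a related global proof. Bartling and Ito \cite{BI} announce that such identities can be moved from characteristic zero to any positive characteristic by means of close fields.

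\subsection{Main results}

The main theorem of \cite{Y} is stronger than the numerical identity, which only sees an alternating sum of traces. Its local part compares cohomology groups degree by degree, and its global part compares complexes of sheaves. We give a new proof of both parts. The local part, and with it Theorem \ref{th:FL}, is obtained in every positive characteristic. We know of no earlier proof of the local part for $\mathrm{char}(k)\leq n$. We prove nothing about $p$-adic fields.

Beyond commutative algebra and the general formalism of $\ell$-adic sheaves, the proof quotes one theorem: the Hilbert scheme of points of a smooth surface is smooth \cite{Fo}. It does not use the geometry of the Hitchin fibration, the dimension of affine Springer fibers, or the codimension of the $\delta$-strata. The local part is proved directly, so the approximation, class field theory and nonvanishing arguments of \cite[\S5]{Y} are not needed either.

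\subsection{The local reformulation}

Integral invariants determine a finite flat $\calO_F$-algebra $R$ and an embedding of $R$ into its dual $R^\vee$, of some finite colength $m$. Let $\Mloc_i$ be the projective $k$-scheme of $R$-lattices $R\subset\Lambda\subset R^\vee$ of colength $i$ in $R^\vee$. Let $\Nloc$ be the scheme of self-dual Hermitian $R\otimes_kk'$-lattices between $R\otimes_kk'$ and $R^\vee\otimes_kk'$. Their $k$-points compute the two orbital integrals. Let $\Ql(\eta_{k'/k})$ be the rank one sheaf on $\Spec k$ on which $\Frob_k$ acts by $\eta(\varpi)$.

\begin{mthloc}
As graded $\Frob_k$-modules,
\[
\bigoplus_{i=0}^{m}H^*(\Mloc_i\otimes_k\kbar,\Ql(\eta_{k'/k})^{\otimes i})\cong H^*(\Nloc\otimes_k\kbar,\Ql).
\]
\end{mthloc}

The precise statement is Theorem \ref{th:loc}. It has no hypothesis on $\mathrm{char}(k)$ or on the parity of $m$, and $R$ may be nonreduced.

\subsection{The universal approach}

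The module $R^\vee/R$ is isomorphic to the coordinate ring of a finite scheme $Z$, cut out by two equations in a smooth surface. The spaces $\Mloc_i$ and $\Nloc$ depend only on $Z$: the first classifies subschemes of $Z$, and the second is a twisted form of $\coprod_i\Mloc_i$. We therefore deform $Z$ itself, over the open part $\calH$ of the Hilbert scheme where it remains a local complete intersection. This gives families $f_i:\calM_i\to\calH$ and $g:\calN\to\calH$ with the following properties.
\begin{itemize}
\item (Proposition \ref{p:smooth}) The total spaces are smooth, because the two equations of $Z$ can follow any deformation of a subscheme of $Z$.
\item (Proposition \ref{p:small}) The maps are small. For $Z$ of length $m\geq2$, being supported at one point is a condition of codimension at least $m-1$. For such $Z$, passing to annihilators lets us consider only subschemes of length at most $m/2$, and these move in dimension at most $m/2-1$.
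\end{itemize}
So the direct images can be compared where $Z$ is reduced, and there the comparison is the expansion of a product of $m$ binomials (Theorem \ref{th:match}). The local part is a stalk of the resulting isomorphism. The global part, whose notation is recalled in \S\ref{ss:global}, is its pull-back to the Hitchin base.

\begin{mthglob}
Let $\mathrm{char}(k)$ be odd. In $D^b_c(\Ah\times\Bh)$ there is a natural isomorphism
\[
\bigoplus_{i=-d}^{d}\fh_{i,*}L_{d-i}\cong\gh_*\Ql.
\]
\end{mthglob}

In \cite{Y} this is proved over an open subset $\calA^{\leq\delta}\times\Bh$, for auxiliary divisors of degrees large in terms of $\delta$.

Several ingredients are taken from earlier work. The translation into lattices, the treatment of a split cover, the binomial expansion, and the plan of extending a generic isomorphism through small maps are all Yun's. Passing to annihilators is classical linkage \cite{PS}, and lifting the equations of a complete intersection is a standard device in the study of linkage in families \cite{Kl}. Lemma \ref{l:punctual} is Brian\c{c}on's bound \cite{Br}, which we prove by a shortened form of the induction in \cite{ES,EL}. Moduli of torsion sheaves on a curve play a role similar to that of $\calH$ in \cite{FYZ}. What we add is the choice of $\calH$ as the base, and the observation that linkage and Brian\c{c}on's bound give smallness over it.

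\subsection{Plan of the paper}

In \S\ref{s:loc} we pass from orbital integrals to lattices. The core of the proof is \S\ref{s:mod} and \S\ref{s:match}, which can be read independently of \S\ref{s:loc}. In \S\ref{s:pf} we recognize Yun's local and global moduli spaces as pull-backs of ours.

\subsection{Notations}

\subsubsection{} The prime $\ell$ is invertible in $k$, $\Frob_k$ is the geometric Frobenius, and direct images of $\Ql$-complexes are derived. For a finite locally free $Z\to S$, we write $\Hilb^i(Z/S)$ for the scheme of ideals $I\subset\calO_Z$ with $\calO_Z/I$ locally free of rank $i$ over the base. It is closed in a Grassmannian over $S$.

\subsubsection{}\label{n:small} Let $f:Y\to S$ be a proper map of smooth $k$-schemes of finite type, both of pure dimension $e$. We call $f$ \emph{small} if, for all $r\geq1$, the locus where the fibers have dimension $\geq r$ has codimension $>2r$. We use the following standard fact \cite[\S6.2]{GM}.

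\emph{If $f$ is small and $L$ is a local system on $Y$, then $K=f_*L[e]$ is perverse, and $K=j_{!*}j^*K$ for every dense open $j:U\hookrightarrow S$.}

Indeed, by proper base change the cohomology sheaf of $K$ in degree $q>-e$ has support of dimension $<-q$. The same holds for the Verdier dual $f_*L^\vee[e](e)$, and \cite[1.4.24]{BBD} applies. We say for short that $f_*L$ is a \emph{middle extension}.

\section{Local formulation}\label{s:loc}

This section follows \cite[\S2]{Y}, arranged so that the four cases are treated together.

\subsection{The setting}

\begin{defn}
A \emph{planar pair} $(R,b)$ consists of
\begin{enumerate}
\item a finite flat $\calO_F$-algebra $R$ which is a quotient of $k[C]\otimes_k\calO_F$ for some smooth affine curve $C$ over $k$;
\item an $\calO_F$-linear map $b:R\to\calO_F$ such that the form $b(xy)$ on $R[1/\varpi]$ is nondegenerate.
\end{enumerate}
\end{defn}

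For such a pair put
\[
R^\vee=\{x\in R[1/\varpi]\mid b(xR)\subset\calO_F\},\qquad Q=R^\vee/R,\qquad m=\dim_kQ.
\]
Let $R'$, $b'$, $Q'$ be obtained by applying $\otimes_kk'$. The Hermitian form $(x,y)=b'(x\sigma(y))$ on $R'[1/\varpi]$ induces a pairing $Q'\times Q'\to E/\calO_E$.

We define two projective $k$-schemes. An $S$-point of $\Mloc_i$ is an $R\otimes_k\calO_S$-submodule of $Q\otimes_k\calO_S$ whose quotient is locally free of rank $i$ over $S$. An $S$-point of $\Nloc$ is an $R'\otimes_k\calO_S$-submodule of $Q'\otimes_k\calO_S$ which has locally free quotient and is its own orthogonal complement. Thus $\Mloc_i(k)$ is the set of $R$-lattices $R\subset\Lambda\subset R^\vee$ with $\dim_kR^\vee/\Lambda=i$, and $\Nloc(k)$ is the set of self-dual $R'$-lattices containing $1$.

\subsection{The invariants}\label{ss:inv}

Extend $\sigma$ to $k'[t]$, or to $k'[t,t^{-1}]$ in the group cases, by $t\mapsto\theta(t)$. By Galois descent the fixed ring is $k[C]$ for a smooth affine curve $C$.

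Consider invariants $P=t^n-a_1t^{n-1}+\dots+(-1)^na_n$ and $b_0,\dots,b_{n-1}$. We call them \emph{integral} if $a_i,b_i\in\calO_E$ and, in the group cases, $a_n\in\calO_E^\times$. We then put $R'=\calO_E[t]/(P)$ and define $b':R'\to\calO_E$ by $t^i\mapsto b_i$. If $\sigma$ preserves the ideal $(P)$ and commutes with $b'$, and if $\Delta=\det(b'(t^{i+j}))$ lies in $E^\times$, then $(R',b')$ descends to a planar pair $(R,b)$. This happens in two situations.
\begin{enumerate}
\item We have $\theta(t)=-t$, $a_i,b_i\in\calO_E^{\sigma=(-1)^i}$ with $b_0$ arbitrary, and $\Delta\in E^\times$. Then $m=\val_F(\Delta)$, and our schemes are the $\Mloc_{i,a,b}$ and $\Nloc_{a,b}$ of \cite[\S2.7]{Y}.
\item The invariants are integral and come from a regular $A\in\sfS(F)$. Then $R'=\calO_E[A]$, the involution is entrywise conjugation, and $b'(x)=e_0^*xe_0$.
\end{enumerate}

\subsection{Orbital integrals}

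\begin{prop}\label{p:OI}
Let $A\in\sfS(F)$ be regular with integral invariants, and let $(R,b)$ be its planar pair.
\begin{enumerate}
\item We have $\OI_A=\epsilon(A)\sum_i\eta(\varpi)^i\#\Mloc_i(k)$.
\item If $A'\in\sfU(F)$ matches $A$, then $\OI'_{A'}=\#\Nloc(k)$.
\item If $\Nloc(k)\neq\varnothing$, then some $A'\in\sfU(F)$ matches $A$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A lattice $\Lambda\subset F^n$ with $e_0\in\Lambda$ and $e_0^*(\Lambda)\subset\calO_F$ is the direct sum of $\calO_Fe_0$ and $\Lambda\cap\ker e_0^*$. So $g\mapsto g\calO_F^n$ is a bijection from $\GL_{n-1}(F)/\GL_{n-1}(\calO_F)$ to the set of such lattices. We have $g^{-1}Ag\in\sfS(\calO_F)$ exactly when $\Lambda\otimes_kk'$ is stable under $R'=\calO_E[A]$, that is, when $\Lambda$ is stable under $R$.

The isomorphism $R[1/\varpi]\to F^n$, $x\mapsto xe_0$, carries $1$ to $e_0$ and $b$ to $e_0^*$. The lattices which contribute are therefore the $R$-lattices with $R\subset\Lambda\subset R^\vee$. Suppose $E$ is a field. Since $R^\vee\otimes_kk'$ is the preimage of $\calO_E^n$ under the matrix with rows $e_0^*A^j$, we have $\dim_kR^\vee/\Lambda=v(A)+\val_F(\det g)$. This gives the signs, which are all $1$ if $E$ is not a field.

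(2) As $E/F$ is unramified, every self-dual Hermitian lattice has an orthonormal basis. Any vector of norm one in the lattice can be taken as the last basis vector, because it spans an orthogonal summand. So $g\mapsto g\calO_E^n$ identifies $\Ug_{n-1}(F)/\Ug_{n-1}(\calO_F)$ with the set of self-dual lattices containing $e_0$, and $\OI'_{A'}$ counts those stable under $A'$. The relation $A'^{\#}=\theta(A')$ shows that $x\mapsto x(A')e_0$ is an isometry $R'[1/\varpi]\to E^n$. It identifies $\Nloc(k)$ with the lattices being counted.

(3) Choose an orthonormal basis ending with $1$ of a lattice in $\Nloc(k)$, and let $A'$ be the matrix of multiplication by $t$ in this basis. The adjoint of $t$ is $\theta(t)$ and $e_0^*=(\,\cdot\,,1)=b'$, so $A'$ lies in $\sfU(F)$ and matches $A$.
\end{proof}

\subsection{Geometric reformulation}

The following theorem is proved in \S\ref{ss:local}.

\begin{theorem}\label{th:loc}
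For every planar pair there is an isomorphism of graded $\Frob_k$-modules
\[
\bigoplus_{i=0}^{m}H^*(\Mloc_i\otimes_k\kbar,\Ql(\eta_{k'/k})^{\otimes i})\cong H^*(\Nloc\otimes_k\kbar,\Ql).
\]
\end{theorem}

\begin{cor}
For every planar pair, $\sum_i\eta(\varpi)^i\#\Mloc_i(k)=\#\Nloc(k)$. Consequently Theorem \ref{th:FL} holds.
\end{cor}

\begin{proof}
The first assertion follows by the Lefschetz trace formula. If the invariants of $A$ are not integral, the integrands of $\OI_A$ and $\OI'_{A'}$ vanish. If they are integral, apply Proposition \ref{p:OI}.
\end{proof}

\section{Universal formulation---the moduli spaces}\label{s:mod}

Fix a smooth quasi-projective surface $\Sigma$ over $k$, an \'etale double cover $\pi:\Sigma'\to\Sigma$ with involution $\sigma$, and an integer $m\geq0$. Fogarty's theorem \cite[Theorem 2.4]{Fo}, valid in all characteristics, says that $\Hilb^i(\Sigma)$ is smooth of pure dimension $2i$. Let $\calH\subset\Hilb^m(\Sigma)$ be the open subscheme of those $Z$ whose ideal is generated by two elements at every point. Such a $Z$ is a local complete intersection, hence Gorenstein, and so is $Z'=\pi^{-1}(Z)$.

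\subsection{The two moduli spaces}

\begin{lemma}[Linkage]\label{l:link}
Let $Z\to S$ be finite locally free of degree $m$ with Gorenstein fibers. Then $I\mapsto\Ann(I)$ defines an involution of $\coprod_i\Hilb^i(Z/S)$ which exchanges the indices $i$ and $m-i$.
\end{lemma}

\begin{proof}
Locally on $S$ there is a linear form $\psi:\calO_Z\to\calO_S$ such that $\psi(xy)$ is a perfect pairing. The orthogonal complement of an ideal is its annihilator. On subbundles, taking orthogonal complements is an involution which commutes with base change and exchanges rank and corank.
\end{proof}

\begin{defn}
For a family $Z\in\calH(S)$, put $\calM_i(Z)=\Hilb^i(Z/S)$. Let $\calN(Z)\subset\Hilb^m(Z'/S)$ be the closed subscheme of ideals with
\[
I=\sigma(\Ann I).
\]
These schemes are proper over $S$ and commute with base change. We write $f_i$ and $g$ for their maps to $S$. For the universal family over $\calH$ we call them $\calM_i$ and $\calN$.
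\end{defn}

Since $Z'$ has degree $2m$, an ideal of $\calO_{Z'}$ with locally free quotient and $I=\sigma(\Ann I)$ automatically has corank $m$.

\begin{lemma}\label{l:split}
\'Etale locally on $\calH$, the scheme $\calN$ is isomorphic to $\coprod_{i=0}^m\calM_i$.
\end{lemma}

\begin{proof}
Over a strictly henselian base, $Z$ is a disjoint union of strictly henselian local schemes, so the cover $Z'\to Z$ is trivial. Hence \'etale locally $Z'=Z\sqcup Z$, with $\sigma$ exchanging the two copies. An ideal of $\calO_{Z'}$ is then a pair $(I_1,I_2)$, and the points of $\calN$ are the pairs $(I_1,\Ann I_1)$ by Lemma \ref{l:link}.
\end{proof}

\subsection{Smoothness}

\begin{prop}\label{p:smooth}
The schemes $\calM_0,\dots,\calM_m$ and $\calN$ are smooth over $k$ of pure dimension $2m$.
\end{prop}

\begin{proof}
By Lemma \ref{l:split} it is enough to treat $\calM_i$, and we may work over $\kbar$. This scheme classifies pairs $W\subset Z$ with $W\in\Hilb^i(\Sigma)$ and $Z\in\calH$. By Fogarty's theorem it suffices to show that the map $\calM_i\to\Hilb^i(\Sigma)$ which forgets $Z$ is smooth of relative dimension $2(m-i)$.

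Let $B\to B_0$ be a surjection of finite local $\kbar$-algebras. Let $W_0\subset Z_0$ be a $B_0$-point of $\calM_i$, and let $W$ be a lift of $W_0$ to $B$. We must lift $Z_0$ to a flat family containing $W$, and we can do so separately at each point $x$ of $Z_0$. Put $\calO=\calO_{\Sigma,x}$. By flatness and Nakayama's lemma, the ideal of $Z_0$ in $\calO\otimes B_0$ has two generators $u_0,v_0$. They lie in $I_{W_0}$, so they lift to elements $u,v\in I_W\subset\calO\otimes B$. The images of $u,v$ in $\calO$ form a regular sequence. Therefore $(\calO\otimes B)/(u,v)$ is flat over $B$, and it is the required lift.

The relative tangent space at $(W,Z)$ is $\Hom(I_Z/I_Z^2,I_W/I_Z)$. Since $I_Z/I_Z^2$ is free of rank two over $\calO_Z$, it has dimension $2(m-i)$.
\end{proof}

\subsection{Smallness}

\begin{lemma}\label{l:punctual}
Let $x\in\Sigma(\kbar)$ and $i\geq1$. The variety $P_i$ of subschemes of length $i$ supported at $x$ has dimension at most $i-1$.
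\end{lemma}

\begin{proof}
Let $(\calO,\frm)$ be the local ring of $\Sigma\otimes_k\kbar$ at $x$. Let $T_i$ be the projective variety of pairs of nested ideals of $\calO$ of colengths $i-1$ and $i$.

For $I\in P_i$, let $s\geq1$ be the dimension of the socle of $\calO/I$. The Koszul complex identifies this socle with $\Tor_2^{\calO}(\calO/I,\kbar)$. Counting ranks, we see that the minimal resolution of $\calO/I$ has the form $0\to\calO^s\to\calO^{s+1}\to\calO$. Thus $\dim I/\frm I=s+1$.

The fiber of $T_i\to P_i$ over $I$ consists of the lines in the socle, and has dimension $s-1$. The fiber of $T_{i+1}\to P_i$ over $I$ consists of the hyperplanes in $I/\frm I$, and has dimension $s$. Stratifying $P_i$ by $s$ gives $\dim T_{i+1}=\dim T_i+1$. Since $T_1$ is a point, $\dim P_i\leq\dim T_i=i-1$.
\end{proof}

\begin{prop}\label{p:small}
The maps $f_i:\calM_i\to\calH$ and $g:\calN\to\calH$ are small. The open subset $U\subset\calH$ of reduced subschemes is dense.
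\end{prop}

\begin{proof}
We work over $\kbar$. Let $\calH_c\subset\calH$ be the locus where $Z$ has exactly $c$ connected components $Z_1,\dots,Z_c$, and write $m_1,\dots,m_c$ for their lengths. The cycle of $Z$ moves in dimension $2c$. By Lemma \ref{l:punctual}, the subschemes with a given cycle move in dimension at most $\sum_j(m_j-1)=m-c$. So $\calH_c$ has codimension at least $m-c$. In particular $U=\calH_m$ is dense.

The fiber of $\coprod_i\calM_i$ over $Z\in\calH_c$ is $\prod_j\coprod_e\Hilb^e(Z_j)$, and by Lemma \ref{l:split} so is the fiber of $\calN$. The scheme $\Hilb^e(Z_j)$ is a point for $e=0$ and $e=m_j$. For $0<e<m_j$ it is isomorphic to $\Hilb^{m_j-e}(Z_j)$ by Lemma \ref{l:link}, so two applications of Lemma \ref{l:punctual} give
\[
2\dim\Hilb^e(Z_j)\leq(e-1)+(m_j-e-1)<m_j-1.
\]
Summing over $j$, we find that a fiber of dimension $r\geq1$ over $\calH_c$ has $2r<m-c$. This is smallness.
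\end{proof}

\section{Universal formulation---matching of perverse sheaves}\label{s:match}

\subsection{A local system on $\calM_i$}\label{ss:L}

Let $L$ be a local system of rank one on a quasi-projective $k$-scheme $T$, and let $s:T^i\to\Sym^iT$ be the quotient by the symmetric group $\frS_i$. Put $L^{(i)}=(s_*L^{\boxtimes i})^{\frS_i}$. Because $L$ has rank one, the stabilizer of a geometric point of $T^i$ acts trivially on the stalk of $L^{\boxtimes i}$. Hence $s^*L^{(i)}\to L^{\boxtimes i}$ is an isomorphism. As $s$ is finite and surjective, $L^{(i)}$ is a local system of rank one. Its formation commutes with pull-back in $T$, as one sees on stalks.

Now define $L$ on $\Sigma$ by $\pi_*\Ql=\Ql\oplus L$, where $\sigma$ acts on $L$ by $-1$. Let $L_i$ be the pull-back of $L^{(i)}$ to $\calM_i(Z)$ along
\[
\calM_i(Z)\to\Hilb^i(\Sigma)\to\Sym^i\Sigma,
\]
where the second arrow is the Hilbert--Chow morphism.

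\subsection{The matching theorem}

\begin{theorem}\label{th:match}
Let $S$ be of finite type over $k$ and let $Z\in\calH(S)$. There is an isomorphism in $D^b_c(S)$, compatible with base change,
\[
\bigoplus_{i=0}^mf_{i,*}L_i\cong g_*\Ql.
\]
\end{theorem}

\begin{proof}
By proper base change it suffices to treat $S=\calH$. Both sides are then middle extensions, by Propositions \ref{p:smooth} and \ref{p:small} and \S\ref{n:small}. So an isomorphism over $U$ extends uniquely to $\calH$.

Let $\widetilde U\subset\Sigma^m$ be the space of $m$ distinct ordered points $(x_1,\dots,x_m)$. It is an $\frS_m$-torsor over $U$. The pull-back of $\calM_i$ to $\widetilde U$ is a disjoint union of copies of $\widetilde U$, indexed by the subsets $J\subset\{1,\dots,m\}$ with $i$ elements. On the copy indexed by $J$, the sheaf $L_i$ is $\bigotimes_{j\in J}\mathrm{pr}_j^*L$. A point of $\calN$ over $(x_1,\dots,x_m)$ is a subset of $Z'$ which $\sigma$ carries to its complement, that is, a choice of one point above each $x_j$. So the pull-back of $\calN$ is the restriction to $\widetilde U$ of the cover $\Sigma'^m\to\Sigma^m$. The distributive law
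\[
\bigoplus_{J\subset\{1,\dots,m\}}\ \bigotimes_{j\in J}\mathrm{pr}_j^*L\;\cong\;\bigotimes_{j=1}^m\mathrm{pr}_j^*(\Ql\oplus L)
\]
now identifies the pull-backs of the two sides. It is $\frS_m$-equivariant, so it descends to $U$.
\end{proof}

\section{Proof of the main theorem}\label{s:pf}

\subsection{The local part}\label{ss:local}

\begin{proof}[Proof of Theorem \ref{th:loc}]
The scheme $\Spec R$ is finite and flat over $\calO_F$ and closed in the smooth relative curve $C\otimes_k\calO_F$, so it is a Cartier divisor there. Hence $R$ is Gorenstein, and $R^\vee\cong\Hom_{\calO_F}(R,\calO_F)$ is free of rank one over the semilocal ring $R$. Since $R\subset R^\vee$, we can write $R^\vee=\gamma^{-1}R$ with $\gamma\in R$ a nonzerodivisor. Put
\[
Z=\Spec R/\gamma R,\qquad\Sigma=C\times\Spec k[\varpi],\qquad\Sigma'=\Sigma\otimes_kk'.
\]
A power of $\varpi$ vanishes on $Z$, so $Z$ is a closed subscheme of $\Sigma$. In the completed local rings of $\Sigma$ its ideal is generated by an equation of $\Spec R$ and a lift of $\gamma$. Thus $Z\in\calH(k)$.

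Multiplication by $\gamma$ identifies $Q$ with $\calO_Z$, so $\Mloc_i=\calM_i(Z)$. It turns the pairing on $Q'$ into $(x,y)\mapsto\psi(x\sigma(y))$, where
\[
\psi:\calO_{Z'}\to E/\calO_E,\qquad\psi(z)=b'(\gamma^{-2}z).
\]
By the definition of $R^\vee$, the $k$-linear map $z\mapsto\psi(z\,\cdot\,)$ is injective on $\calO_{Z'}$, and it stays injective after applying $\otimes_k\calO_S$. So the orthogonal complement of an ideal $I$ is $\sigma(\Ann I)$, and $\Nloc=\calN(Z)$.

Finally, $L$ is the pull-back of $\Ql(\eta_{k'/k})$ from $\Spec k$, so $L_i=\Ql(\eta_{k'/k})^{\otimes i}$. The assertion is Theorem \ref{th:match} for $S=\Spec k$.
\end{proof}

This also completes the proof of the Fundamental Lemma.

\subsection{The global part}\label{ss:global}

We recall the objects of \cite[\S3]{Y}. Let $\mathrm{char}(k)$ be odd. Let $X$ be a smooth projective geometrically connected curve, $X'\to X$ an \'etale double cover, and $\calL$ the $(-1)$-eigensheaf of $\sigma$ in the direct image of $\calO_{X'}$. For effective divisors $D$ and $D_0$ on $X$, put $d=n(n-1)\deg(D)/2+n\deg(D_0)$ and
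\[
\calA=\bigoplus_{j=1}^nH^0(X,\calL(D)^{\otimes j}),\qquad\calB=\bigoplus_{j=0}^{n-1}H^0(X,\calL(D)^{\otimes j}(2D_0)).
\]
Let $\Sigma$ be the total space of $\calL(D)$. Then $\Sigma'=\Sigma\times_XX'$ is the total space of $\calO_{X'}(D)$, and $\sigma$ changes the sign of its fiber coordinate $t$. For $a\in\calA$, the polynomial $t^n-a_1t^{n-1}+\dots+(-1)^na_n$ cuts out spectral curves $Y_a\subset\Sigma$ and $Y'_a\subset\Sigma'$. Let $\Ah$ be the locus where $Y_a'$ is geometrically integral, and let $\Bh=\calB-\{0\}$.

The stack $\Mh_i$ classifies vector bundles $\calE$ of rank $n$ and degree $i$ on $X$ with maps
\[
\phi:\calE\to\calE\otimes\calL(D),\qquad\lambda:\calO(-D_0)\to\calE,\qquad\mu:\calE\to\calO(D_0),
\]
whose invariants $a_j=\Tr(\wedge^j\phi)$ and $b_j=\mu\phi^j\lambda$ lie in $\Ah\times\Bh$. The stack $\Nh$ classifies the same kind of data $(\calE',\phi',\lambda',\mu')$ on $X'$, again with invariants in $\Ah\times\Bh$, together with an isomorphism $h:\calE'\to\sigma^*\calE'^\vee$ such that
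\begin{equation}\label{eq:herm}
h\phi'=-\sigma^*\phi'^\vee h,\qquad\sigma^*h^\vee=h,\qquad h\lambda'=\sigma^*\mu'^\vee.
\end{equation}
The maps to $\Ah\times\Bh$ are $\fh_i$ and $\gh$.

Given $(a,b):S\to\Ah\times\Bh$, let $p:Y\to X\times S$ be the spectral curve. Its relative dualizing sheaf $\omega$ is invertible, and $p_*\underline{\Hom}(\calF,\omega)=(p_*\calF)^\vee$. We view $b$ as a map from $p_*\calO_Y=\bigoplus_{j<n}\calL(D)^{\otimes-j}$ to $\calO(2D_0)$, or equivalently as a map
\[
\gamma:\calO_Y(-D_0)\to\omega(D_0).
\]
It is injective on each fiber over $S$, because the fiber is integral and $b\neq0$. The direct images of its source and target have degrees $-d$ and $d$. So its zero scheme $Z$ is finite flat of degree $2d$ over $S$. It is locally cut out in $\Sigma\times S$ by two equations, hence $Z\in\calH(S)$ with $m=2d$.

\begin{prop}\label{p:global}
Over $S=\Ah\times\Bh$ we have $\Mh_i\cong\calM_{d-i}(Z)$ and $\Nh\cong\calN(Z)$.
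\end{prop}

\begin{proof}
We compare points over an arbitrary $S\to\Ah\times\Bh$. As in \cite{BNR}, the Cayley--Hamilton theorem writes $\calE$ as $p_*\calF$, with $t$ acting by $\phi$. By adjunction $\lambda$ and $\mu$ become maps
\[
\calO_Y(-D_0)\xrightarrow{\alpha}\calF\xrightarrow{\beta}\omega(D_0),
\]
and the equations $b_j=\mu\phi^j\lambda$ say that $\beta\alpha=\gamma$. On each fiber over $S$, the map $p_*\beta$ is a generically surjective map between bundles of rank $n$, so it is injective. Hence $\beta$ is injective with $S$-flat cokernel. It identifies $\calF$ with $J\omega(D_0)$, where $J\subset\calO_Y$ is the ideal of a flat subscheme $W\subset Z$ of degree $d-i$.

Conversely, for such a $W$ the sheaf $p_*(J\omega(D_0))$ is $S$-flat and fiberwise torsion-free, so it is a vector bundle. Its Higgs field has invariants $a$, since this holds on the schematically dense complement of $p(Z)$. This proves the first isomorphism.

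The same argument on $X'$ identifies the data $(\calE',\phi',\lambda',\mu')$ with factorizations $\gamma=\beta\alpha$ through a sheaf $\calF'$ on $Y'$, and these with the ideals $J\subset\calO_{Y'}$ of flat subschemes of $Z'$. The duality $\calF'\mapsto\calF'^\dagger=\sigma^*\underline{\Hom}(\calF',\omega)$ exchanges $\calO(-D_0)$ with $\omega(D_0)$ and fixes $\gamma$. So we get a second factorization $\gamma=\alpha^\dagger\beta^\dagger$, through $\calF'^\dagger$.

The equations \eqref{eq:herm} say that $h:\calF'\to\calF'^\dagger$ is $\calO_{Y'}$-linear, that $h^\dagger=h$, and that $h\alpha=\beta^\dagger$. They imply $\alpha^\dagger h=\beta$, so $h$ is an isomorphism between the two factorizations. Conversely, such an isomorphism is unique because $\alpha^\dagger$ is injective, and therefore it satisfies $h^\dagger=h$. Thus $\Nh$ is the locus where the two factorizations have the same ideal.

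In local trivializations $\calF'=J$ and $\alpha(1)=\gamma$. The image of $\underline{\Hom}(J,\calO)$ under evaluation at the nonzerodivisor $\gamma$ is $(\gamma:J)=\{x\mid xJ\subset\gamma\calO\}$. So the ideal of the second factorization is $\sigma(\gamma:J)$. With $I=J/(\gamma)$, the condition becomes $I=\sigma(\Ann I)$.
\end{proof}

\begin{proof}[Proof of the global part of the Main Theorem]
The local system on $\Mh_i$ defined in \cite[\S4.1]{Y} is the pull-back of $L_X^{(d-i)}$, where $L_X$ is attached to $X'\to X$, along the map to $\Sym^{d-i}X$ given by the cycle of $\mathrm{coker}(\beta)$. This cokernel is a line bundle on $W$, and $L$ is the pull-back of $L_X$. So this local system is the $L_{d-i}$ of \S\ref{ss:L}. By Proposition \ref{p:global}, the assertion is Theorem \ref{th:match} for $S=\Ah\times\Bh$.
\end{proof}

\subsection{A complement on the individual summands}

On the way to the global part, \cite[\S4.4]{Y} identifies each $\fh_{i,*}L_{d-i}$ with the middle extension of its restriction to the locus of smooth spectral curves. We did not need this, but for completeness we show how to recover it. This subsection alone uses results on Hitchin pairs and affine Springer fibers, and its codimension count is modeled on \cite[\S3.6]{Y}.

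Let $g_X$ be the genus of $X$ and $g_Y$ the arithmetic genus of $Y_a$, so that $d=g_Y-1+n(\deg(D_0)-g_X+1)$. Let $\delta(a)$ be the colength of $\calO_{Y_a}$ in its normalization, and let $\calA^{\leq\delta}\subset\Ah$ be the locus where $\delta(a)\leq\delta$. We assume, as in \cite{Y}:
\begin{enumerate}
\item $\mathrm{char}(k)>\max\{n,2\}$, $\deg(D)\geq2g_X$ and $n(\deg(D_0)-g_X+1)\geq g_Y$;
\item for $1\leq r\leq\delta$, the locus $\delta(a)\geq r$ has codimension at least $r$ in $\Ah$.
\end{enumerate}
The constant $c_\delta$ of \cite{Y} is defined so that $\deg(D)\geq c_\delta$ implies (2).

\begin{prop}
Under these assumptions each $\fh_{i,*}L_{d-i}$ is a middle extension on $\calA^{\leq\delta}\times\Bh$.
\end{prop}

\begin{proof}
By the Main Theorem this complex is a direct summand of $\gh_*\Ql$. So it suffices to check the hypotheses of \S\ref{n:small} for $\gh$.

By Serre duality, the obstruction space for deforming $(\calE',h,\phi')$ is dual to a subspace of $\Hom_{Y'_a}(\calF',\calF'\otimes\Omega_X^1(-D))$; see \cite[\S2.5]{LN}. The obstruction space for then extending $\mu'$ is dual to $\Hom(\calG,\omega_{Y_a'/\kbar})$, where $\calG=\underline{\Hom}(\calF',\omega(D_0))$. A nonzero map between torsion-free sheaves of rank one on an integral curve cannot decrease the Euler characteristic. Since $\deg\Omega^1_X(-D)<0$ and $\chi(\calG)\geq2g_Y>\chi(\omega_{Y_a'/\kbar})$, both spaces vanish. Thus $\Nh$ is smooth.

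Fix $a\in\calA^{\leq\delta}(\kbar)$, and let $P_{a,e}$ be the variety of subschemes of $Y_a$ of length $e\geq1$ supported on the singular locus. Then $\dim P_{a,e}\leq e-1$ by Lemma \ref{l:punctual}. Also $\dim P_{a,e}\leq\delta(a)$, because $P_{a,e}$ embeds into the product of the affine Springer fibers of $a$ at the points of $X$ below the singularities, and this product has dimension $\delta(a)$ (\cite{Be}, \cite[\S3.7]{NFL}).

Suppose that the fiber of $\gh$ over $(a,b)$ has dimension at least $r\geq1$. Use the product description of this fiber from the proof of Proposition \ref{p:small}. The factors at smooth points of $Y_a$ are finite, so by linkage $Z$ contains an $r$-dimensional family of members of $P_{a,e}$ for some $e\leq d$. In particular $r\leq\delta(a)$. Each member of $P_{a,e}$ imposes $e$ independent conditions on $b\in H^0(Y_a,\omega(2D_0))$, since $2d-e\geq d>2g_Y-2$. Such $b$ therefore form a set of codimension at least $e-(e-1)+r=r+1$. By (2), such $(a,b)$ form a set of codimension at least $2r+1$.

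This estimate bounds the dimension of $\Nh$ over $\calA^{\leq\delta}$ by $\dim(\calA\times\calB)$. Every component has at least this dimension, since $\Nh=(\Ah\times\Bh)\times_{\calH}\calN$ with $\calH$ and $\calN$ smooth of the same pure dimension. So \S\ref{n:small} applies.
\end{proof}

\end{document}
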